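\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\renewcommand{\phi}{\varphi}
\renewcommand{\d}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sn}{{\mathbb S}^n}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Case}[1]{\noindent \textbf{Case #1.}}

\begin{document}
\title[Equivariant biharmonic maps into spheres]
{Uniqueness and minimality of equivariant biharmonic maps into spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the smooth, $O(n)$-equivariant, extrinsic biharmonic maps from $\R^n$ to $\Sn$ for all $n\geq 5$. Up to dilations and reflections, exactly one of them is nonconstant. It oscillates about the equator and is unstable if $n\leq 9$, while it stays in an open hemisphere and minimizes the energy among all maps if $n\geq 10$. The same threshold governs the Dirichlet problem in a ball. This answers questions left open by Cooper and gives the biharmonic counterpart of a theorem of J\"ager and Kaul.
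\end{abstract}
\maketitle

\section{Introduction}
This paper deals with extrinsic biharmonic maps from $\R^n$ to the unit sphere $\Sn\subset\R^{n+1}$, that is, with solutions of
\begin{equation}\label{bm}
\Delta^2 u=\Lambda u, \qquad |u|=1, \qquad \Lambda=u\cdot\Delta^2u.
\end{equation}
These are the critical points of the energy $E(u)=\int|\Delta u|^2\,dx$. We work in the supercritical dimensions $n\geq 5$ and look at the maps that commute with the action of $O(n)$. Such maps are called equivariant, and they have the form
\begin{equation}\label{eq}
u(x)=\Bigl(\frac{x}{|x|}\,\sin\psi(s),\ \cos\psi(s)\Bigr), \qquad s=\log|x|.
\end{equation}
The constant profile $\psi=\pi/2$ gives the equator map $u_*=(x/|x|,0)$, which is singular at the origin. We wish to find all the equivariant solutions that are smooth on $\R^n$, and to decide when they minimize the energy.

For harmonic maps, the picture goes back to J\"ager and Kaul \cite{JK}. In each dimension $n\geq 3$ there is, up to symmetries, a single nonconstant smooth equivariant harmonic map. Its profile oscillates about $\pi/2$ if $n\leq 6$ and increases to $\pi/2$ if $n\geq 7$. In the first case, $u_*$ is unstable and shares its boundary values on the unit ball with infinitely many smooth solutions. In the second case, $u_*$ is a minimizer.

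For biharmonic maps, only the part that concerns $u_*$ has been known in all dimensions. Here $\Lambda=3(n-1)(n-3)|x|^{-4}$, and Hong and Thompson \cite{HT} proved that $u_*$ is a minimizer if
\begin{equation}\label{sc}
3(n-1)(n-3)<\frac{n^2(n-4)^2}{16}\,,
\end{equation}
which means $n\geq 10$. For $5\leq n\leq 9$, the inequality is strictly reversed and $u_*$ is unstable; see \cite{FMR} for energies of higher order. The smooth solutions were studied by Cooper. In the critical dimension $n=4$, he showed in \cite{C1} that the inverse stereographic projection is the only nonconstant one, up to symmetries. For $n=5$, he gave in \cite{C2} a computer-assisted proof that nonconstant entire solutions exist and that they all approach the equator. He left their uniqueness open, although his numerical evidence supported it. His existence proof does not cover $n\geq 6$, and its starting point, the positivity of a coefficient in the equation for $\psi$, fails for $n\geq 8$.

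We prove existence and uniqueness for every $n\geq 5$, without computer assistance, and we show that the J\"ager--Kaul dichotomy holds with $10$ in place of $7$. For $n\geq 10$, the entire solution obeys the sharp bound
\begin{equation}\label{pb}
|x|^4\Lambda(x)<3(n-1)(n-3),
\end{equation}
and it is the unique minimizer of $E$ for its own boundary data in every bounded domain. No symmetry is required of the competitors. Its dilations have ordered profiles and converge to $u_*$, much like the leaves of the Hardt--Simon foliation \cite{HS} on one side of a minimizing cone. For $n\geq 10$ we also determine the minimizers in a ball whose boundary values lie on a parallel, with zero normal derivative. For $n\leq 9$, we find infinitely many smooth biharmonic maps with the Dirichlet data of $u_*$.

The new point is that the equation for $\psi$ can be split in two ways, each involving a second-order operator that obeys the maximum principle. This gives bounds on entire solutions, and those bounds are just strong enough for a comparison principle. Comparison of orbits was used in \cite{C1} for $n=4$, where one of the two orbits is explicit, and earlier for conservative fourth-order equations, for instance in \cite{vdB}. We take a monotone quantity from \cite{C2}, and the passage from \eqref{pb} to minimality is the one used for $u_*$ in \cite{HT,FMR}. We also use a technique of Karageorgis \cite{Ka} for $\Delta^2\phi=\phi^p$. It consists of integrating differential inequalities from $s=-\infty$, one first-order factor at a time, in order to compare a smooth solution with the singular one.

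Sections \ref{exi} and \ref{uni} treat existence and uniqueness. Section \ref{low} is devoted to the dimensions $n\leq 9$ and section \ref{high} to the dimensions $n\geq 10$. The conclusions are collected in section \ref{mt}, where Theorem \ref{main} describes the entire solutions and Theorem \ref{dir} deals with the Dirichlet problem.

\section{Existence}\label{exi}
The aim of this section is Proposition \ref{ex}, which provides an entire solution with $0<\psi<\pi$. We assume that $n\geq 5$ throughout the paper, and we set
\[
a=n-4,\qquad b=2(n-1),\qquad c=3(n-1)(n-3),\qquad T=\d_s(\d_s+a).
\]
With any profile $\psi$ we associate the functions
\begin{gather*}
S=\sin\psi\cos\psi,\qquad q=2(n-2)+b\cos^2\psi,\\
v=\psi',\qquad z=T\psi=v'+av,\qquad w=qv+2v^3-Tv.
\end{gather*}
We shall often use the fact that
\begin{equation}\label{int}
h(s)=\int_{-\infty}^s e^{\mu(t-s)}\,\bigl(h'(t)+\mu h(t)\bigr)\,dt
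\end{equation}
whenever $\mu>0$ and $h$ is bounded near $-\infty$. In particular, $h$ inherits the sign of $(\d_s+\mu)h$.

\begin{lemma}\label{ode}
Let $u$ be given by \eqref{eq}. The component of $|x|^4\Delta^2u$ along the unit vector $\d u/\d\psi$ is
\begin{align}
\N(\psi)&=Tz-(q+6v^2)z+4av^3+S(c+bv^2)\label{zeq}\\
&=S(c-bv^2)-(\d_s+a)w,\label{weq}
\end{align}
and $u$ is biharmonic away from the origin if and only if $\N(\psi)=0$. Moreover,
\begin{multline}\label{lam}
|x|^4\Lambda=c\sin^2\psi-bSz-z^2-2(v')^2-4vz'\\
+v^4+\bigl(2(n-2)+b\sin^2\psi\bigr)v^2.
\end{multline}
\end{lemma}

\begin{proof}
In polar coordinates, $|x|^4\Delta^2u=\bigl(\frac{x}{|x|}P_1\sin\psi,\,P_0\cos\psi\bigr)$, where $P_0=T^2-2(n-2)T$ and
\[
P_1=P_0-bT+c=(\d_s-1)(\d_s-3)(\d_s+n-3)(\d_s+n-1).
\]
This vector lies in the plane spanned by $u$ and $\d u/\d\psi$. Its two components are the real and imaginary parts of
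\[
e^{-i\psi}P_0e^{i\psi}+ie^{-i\psi}(c-bT)\sin\psi.
\]
Now $e^{-i\psi}Te^{i\psi}=iz-v^2$, so that $T\sin\psi=z\cos\psi-v^2\sin\psi$, while
\[
e^{-i\psi}T^2e^{i\psi}=v^4-z^2-2(v')^2-4vz'+i\,(Tz-6v^2z+4av^3).
\]
This gives \eqref{zeq} and \eqref{lam}. To obtain \eqref{weq}, differentiate $w$ and use $q'=-2bSv$.
\end{proof}

The equation $\N(\psi)=0$ is invariant under translations in $s$ and under $\psi\mapsto-\psi$ and $\psi\mapsto\pi-\psi$. As was observed in \cite{C2}, and as one checks by differentiation, the quantity
\[
H=v(v''+2av')-\tfrac12(v')^2-\tfrac12(q-a^2)v^2-\tfrac32v^4+\tfrac c2\sin^2\psi
\]
satisfies
\begin{equation}\label{mon}
H'=a\bigl(2(v')^2+qv^2+2v^4\bigr)
\end{equation}
along solutions.

\begin{lemma}\label{loc}
For each $(\al,\be)\in\R^2$, the equation $\N(\psi)=0$ has exactly one maximal solution $\psi_{\al,\be}$ such that
\begin{equation}\label{exp}
\psi_{\al,\be}(s)=\al e^s+\be e^{3s}+O(e^{5s})\quad\text{as $s\to-\infty$},
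\end{equation}
where the expansion may be differentiated four times. It depends continuously on $(\al,\be)$, and the error is locally uniform in $(\al,\be)$. If $\delta=|\al|+|\be|$ is small, the error is $O(\delta^3e^{5s})$ on all of $(-\infty,0]$. These solutions are precisely the profiles, normalized by $\psi(-\infty)=0$, of the equivariant biharmonic maps that are smooth near the origin and send it to the north pole.
\end{lemma}

\begin{proof}
We write the equation as $P_1\psi=R(\psi)$, where
\[
R(\psi)=(6v^2-b\sin^2\psi)z-4av^3+c(\psi-S)-bSv^2
\]
is odd and vanishes to third order. When $\psi=\al e^s$, its cubic part is $\al^3e^{3s}$ times
\[
(6-b)(n-3)-4a+\tfrac23c-b=0.
\]
Thus $R(\al e^s+\be e^{3s})=O(\delta^3e^{5s})$ for $s\leq 0$. Since the roots of $P_1$ are less than $5$, we can invert $P_1$ on functions that are $O(e^{5s})$ by integrating each factor from $-\infty$. For small $\delta$, the map $\phi\mapsto P_1^{-1}R(\al e^s+\be e^{3s}+\phi)$ is then a contraction of a fixed small ball in the norm $\sup_{s\leq0}e^{-5s}\sum_{j\leq4}|\phi^{(j)}|$. Its fixed point has norm $O(\delta^3)$ and depends continuously on $(\al,\be)$. Both existence and uniqueness reduce to this situation by a translation, and
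\begin{equation}\label{tr}
\psi_{\al,\be}(s+\log\la)=\psi_{\la\al,\la^3\be}(s).
\end{equation}

If $u$ is smooth, its profile extends to a smooth odd function of $|x|$, so \eqref{exp} holds. Conversely, \eqref{exp} makes $u$ a $C^4$ map, because the profile $\al|x|+\be|x|^3$ defines a smooth one. As $|u|=1$, we have $\Lambda=-|\Delta u|^2-\Delta|\nabla u|^2-2\nabla u\cdot\nabla\Delta u$. This involves only three derivatives, so $u$ is smooth by elliptic regularity.
\end{proof}

We call the solutions $\psi_{\al,\be}$ \emph{regular}, and we call them \emph{entire} if they are defined on $\R$. Let $M=4/3$ if $n=5,6$ and $M=1$ if $n\geq 7$. This choice ensures that
\begin{equation}\label{M}
bM^2<c,\qquad \frac{c}{2a}\leq 2(n-2)M+2M^3.
\end{equation}

\begin{lemma}\label{alt}
Each nonzero regular solution satisfies one of the following.
\begin{itemize}
\item[(a)] It is entire and $|v|<M$. As $s\to\infty$, $v$ and all its derivatives tend to zero, and $\psi$ tends to an odd multiple of $\pi/2$.
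\item[(b)] There is a point $s_1$ such that $|v|<M$ for $s<s_1$ and $|v|>M$ for $s>s_1$, and $|\psi|$ tends to infinity at a finite value of $s$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $|S|\leq\frac12$ and $S(-\infty)=0$, equations \eqref{int} and \eqref{weq} give
\begin{equation}\label{wb}
|w(s)|<\frac1{2a}\max\Bigl\{c,\ b\sup_{t\leq s}v(t)^2\Bigr\}.
\end{equation}

\Case{1} Assume that $|v|<M$ as long as the solution exists. Then $(\d_s+a)v'=qv+2v^3-w$ is bounded. Hence $v'$ and $v''$ are bounded, the solution is entire, and the higher derivatives of $v$ are bounded by the equation. So is $H$, and \eqref{mon} shows that $v\in L^2(\R)$. It follows that $v$ and its derivatives tend to zero. By \eqref{zeq}, $S$ tends to zero as well, so $\psi$ tends to a multiple of $\pi/2$. This multiple is odd because $H(\infty)>H(-\infty)=0$.

\Case{2} Assume that $|v|$ first reaches $M$ at $s_1$. By symmetry, we may take $v(s_1)=M$ and $v'(s_1)\geq0$. We claim that
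\begin{equation}\label{ko}
v''+av'=qv+2v^3-w>v^3-M^3
\end{equation}
at each $s\geq s_1$ where $v(s)=\sup_{t\leq s}|v(t)|$. If the maximum in \eqref{wb} is $c$, this follows from \eqref{M}. Otherwise, it follows from $b/(2a)\leq4$ and $qv+v^3\geq6v+v^3>4v^2$.

By \eqref{ko}, $v'$ is positive just after $s_1$, and $e^{as}v'$ increases as long as $v'$ is positive. Thus $v'>0$ and \eqref{ko} hold for all $s>s_1$, and $p=v-M$ satisfies $p''+ap'>p^3$. Fix $s_2>s_1$ and take $\e>0$ so small that $p'>\e p^2$ and $(1-2\e^2)p>a\e$ at $s_2$. At any later point where $p'=\e p^2$, we would have
\[
(p'-\e p^2)'>(1-2\e^2)p^3-a\e p^2>0.
\]
Hence $p'>\e p^2$ persists, and the solution ceases to exist at a finite point. There $v\to\infty$, since a bound on $v$ would allow us to continue the solution as in Case 1. Finally, \eqref{wb} gives $v''\leq Cv^3$ for $s>s_1$, so $v'\leq C'v^2$. This means that $(\log v)'\leq C'\psi'$, and so $\psi\to\infty$.
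\end{proof}

\begin{prop}\label{ex}
Let $B_0$ and $B_\pi$ be the sets of those $\be$ for which $\psi_{1,\be}$ leaves the interval $(0,\pi)$ and first does so through $0$ and $\pi$, respectively. The exit is always transversal, and both sets are open. All large negative numbers lie in $B_0$, and all large positive numbers lie in $B_\pi$. Consequently, there is some $\be_*$ for which $\Psi=\psi_{1,\be_*}$ is entire, with
\[
0<\Psi<\pi,\qquad \lim_{s\to\infty}\Psi(s)=\pi/2.
\]
\end{prop}

\begin{proof}
We have $H>0$ by \eqref{mon}, whereas $H\leq0$ at any point where $\sin\psi=v=0$. The exit is thus transversal, and the two sets are open by Lemma \ref{loc}. By \eqref{tr}, the solution $\psi_{1,\be}$ with $\be=\pm2\e^{-2}$ is a translate of
\begin{equation}\label{lin}
\psi_{\e,\pm2\e}(s)=\e\,(e^s\pm2e^{3s})+O(\e^3e^{5s}),\qquad s\leq0.
\end{equation}
With the minus sign and $\e$ small, this function returns to zero while it is still $O(\e)$. This proves the claim about $B_0$.

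For $B_\pi$, we first examine $\psi=\psi_{0,1}$. Near $-\infty$ we have $v'>2v>0$ and $v<M$. As long as these inequalities hold, $v>2\psi>0$ and $e^{-2s}\psi$ increases. Since $(\d_s+a)w\leq c\psi$ by \eqref{weq}, formula \eqref{int} yields
\[
w\leq\frac{c\psi}{n-2}<\frac32(n-1)v.
\]
Using $\cos^2\psi\geq1-v^2/4$, we deduce that
\[
(\d_s+n-2)(v'-2v)=bv\cos^2\psi+2v^3-w>\frac v2\bigl(n-1-(n-5)v^2\bigr)>0.
\]
Hence $v'-2v$ stays positive until $v$ reaches $M$, and $\psi_{0,1}$ increases to infinity by Lemma \ref{alt}. For large $\be$, the solution $\psi_{1,\be}$ is a translate of $\psi_{\e,1}$ with $\e=\be^{-1/3}$. By Lemma \ref{loc}, the latter is positive on a half-line independent of $\e$, and it then follows $\psi_{0,1}$ past $\pi$. Thus $\be\in B_\pi$.

As $\R$ is connected, some $\be_*$ belongs to neither set. The corresponding solution is bounded, so it satisfies part (a) of Lemma \ref{alt}.
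\end{proof}

\section{Uniqueness}\label{uni}
We now show that two regular solutions with the same $\al$ separate exponentially, provided that both satisfy
\begin{equation}\label{box}
\begin{cases}
\ |v|\leq\frac43,\quad |z|\leq\frac32 &\text{if $n=5$},\\[2pt]
\ |v|\leq1,\quad |z|\leq\frac23(n-3) &\text{if $n\geq6$}.
\end{cases}
\end{equation}
This is done in Proposition \ref{comp}. First we check \eqref{box} for the solutions that we need to compare.

\begin{lemma}\label{bd}
An entire solution satisfies \eqref{box} on $\R$. If $n\geq10$, then a regular solution with $v(s_0)=0$ satisfies \eqref{box} on $(-\infty,s_0]$.
\end{lemma}

\begin{proof}
In both situations, Lemma \ref{alt} shows that $|v|<M$ on the given interval and that $|z|$ attains its supremum $Z$. By symmetry, we may assume that $z=Z$ at some point. Note also that $a|v|\leq Z$ by \eqref{int}.

Suppose that this point is an interior one. Then $Tz\leq0$ there, so \eqref{zeq} and the inequality $4av^3\leq4Zv^2$ give
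\[
(q+2v^2)Z\leq|S|\,(c+bv^2).
\]
Writing $y=v^2\in[0,M^2]$, we have
\begin{align*}
q+2y&=2(n-2+y)\sin^2\psi+2(2n-3+y)\cos^2\psi\\
&\geq4|S|\sqrt{(n-2+y)(2n-3+y)},
\end{align*}
and therefore
\[
Z\leq F(y)=\frac{(n-1)(3n-9+2y)}{4\sqrt{(n-2+y)(2n-3+y)}}\,.
\]
If $n\geq7$, then $y\leq1$ and $2n-3+y\geq2(n-2+y)$, so
\[
F(y)\leq\frac{(n-1)(3n-9+2y)}{4\sqrt2\,(n-2+y)}\leq\frac{3(n-1)(n-3)}{4\sqrt2\,(n-2)}<\frac23(n-3).
\]
For $n=5,6$, we use the fact that $F$ is an affine function divided by a positive concave one, so it is largest at $y=0$ or $y=16/9$. When $n=5$, these two values are $6/\sqrt{21}$ and $86/\sqrt{3397}$, both less than $3/2$. When $n=6$, they are $15/8$ and $565/(4\sqrt{5044})$, both less than $2$, and then $|v|\leq Z/a\leq1$.

It remains to consider the case that $n\geq10$ and $z(s_0)=Z$. Here
\[
(-T+q+2v^2)v=w,\qquad |w|<\frac{c}{2a}\leq2(n-1)
\]
by \eqref{M} and \eqref{wb}. The nonnegative function $h=2(1-e^{2(s-s_0)})$ satisfies $(-T+2(n-2))h=4(n-2)>|w|$, so $|v|\leq h$ on $(-\infty,s_0]$ by the maximum principle. Hence $Z=v'(s_0)\leq4<\frac23(n-3)$.
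\end{proof}

By \eqref{weq}, the linearization of $\N$ at an arbitrary function $\psi$ is
\begin{equation}\label{L}
\N'(\psi)\phi=T^2\phi-(\d_s+a)(A\phi')+B\phi,
\end{equation}
where
\[
A=q+6v^2,\qquad B=(c+bv^2)\cos2\psi+2bSz.
\]
The coefficient $B$ changes sign. The next lemma provides a weight that absorbs it.

\begin{lemma}\label{G}
Let $\psi$ be a smooth function, not necessarily a solution, and let $k=2b\cos^2\psi+3v^2$. Then $G=k'+(n-2)k-B$ is positive wherever \eqref{box} holds.
\end{lemma}

\begin{proof}
Since $k'=-4bSv+6v(z-av)$ and $c=\frac32b(n-3)$, we have
\begin{multline*}
G=b(n-2)+6vz-3(n-6)v^2\\
-b\Bigl[\Bigl(\frac{n-5}2+v^2\Bigr)\cos2\psi+(2v+z)\sin2\psi\Bigr].
\end{multline*}
The expression in square brackets is at most
\[
D(v,z)=\sqrt{\bigl(\tfrac{n-5}2+v^2\bigr)^2+(2v+z)^2}\,,
\]
which is a convex function of $(v,z)$.

\Case{1} Let $n\geq6$ and put $t=n-3\geq3$. The lower bound $b(n-2)+6vz-3(n-6)v^2-bD$ is concave in each variable separately, so we only have to check the corners $|v|=1$, $|z|=\frac23t$. If $vz>0$, then $D\leq\frac56t+2$, and the bound is at least
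\[
2(t+2)\Bigl(\frac t6-1\Bigr)+t+9=\frac{t^2-t+15}3>0.
\]
If $vz<0$, then $D^2=\frac{25}{36}t^2-\frac83t+4\leq(\frac56t-1)^2$, and the bound is at least
\[
2(t+2)\Bigl(\frac t6+2\Bigr)-7t+9=\frac{t^2-7t+51}3>0.
\]

\Case{2} Let $n=5$. The lower bound is even in $(v,z)$, so we may take $v\geq0$. The tangent line inequality $\frac38v^2\geq v-\frac23$ gives
\[
\frac G8\geq\frac73+v+\frac34vz-D(v,z).
\]
The right side is again concave in each variable. At the corners of $[0,\frac43]\times[-\frac32,\frac32]$, it takes the values
\[
\frac56\,,\qquad\frac{93-\sqrt{6649}}{18}\,,\qquad\frac{39-\sqrt{1465}}{18}\,,
\]
all of which are positive.
\end{proof}

\begin{prop}\label{comp}
Let $\be_0<\be_1$, and suppose that $\psi_{\al,\be_0}$ and $\psi_{\al,\be_1}$ both satisfy \eqref{box} on $(-\infty,s_0]$. Then their difference $\phi=\psi_{\al,\be_1}-\psi_{\al,\be_0}$ satisfies
\begin{equation}\label{sep}
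\phi'>2\phi>0\quad\text{on $(-\infty,s_0]$}.
\end{equation}
As a result, for each $\al$ there is at most one $\be$ such that $\psi_{\al,\be}$ is entire.
\end{prop}

\begin{proof}
Condition \eqref{box} is convex, so it holds for $\psi_{\al,\be_0}+\tau\phi$ whenever $0\leq\tau\leq1$. We use a bar to denote the average of a quantity over this segment. Subtracting the two equations and using \eqref{L}, we get
\[
T^2\phi-(\d_s+a)(\bar A\phi')+\bar B\phi=0.
\]
Let us set
\[
\eta=\phi'-2\phi,\qquad X=T\phi'-\bar A\phi'+\bar k\phi.
\]
We have $T-2(n-2)=(\d_s+n-2)(\d_s-2)$ and $2(A-2(n-2))-k=9v^2$. The equation for $\phi$ thus turns into the chain
\begin{align*}
(\d_s+a)X&=\bar k\eta+\bar G\phi,\\
(\d_s+n-2)\eta'&=X+\bigl(\bar A-2(n-2)\bigr)\eta+9\,\overline{v^2}\,\phi,\\
\phi'&=\eta+2\phi.
\end{align*}
By Lemma \ref{G}, every coefficient on the right is nonnegative and $\bar G>0$.

According to \eqref{exp}, both $\phi$ and $\eta$ are positive near $-\infty$, while $X$ and $\eta'$ tend to zero there. On any half-line where $\phi,\eta>0$, formula \eqref{int} and the first equation give $X>0$. The second equation then gives $\eta'>0$, and the third gives $\phi'>0$. Neither $\phi$ nor $\eta$ can therefore have a first zero, and \eqref{sep} follows.

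If both solutions were entire, \eqref{sep} would hold on $\R$ by Lemma \ref{bd}. This would make $\phi'$ unbounded, contrary to \eqref{box}.
\end{proof}

In particular, the number $\be_*$ and the profile $\Psi$ of Proposition \ref{ex} are unique. We write $U$ for the map \eqref{eq} with profile $\Psi$.

\section{Instability}\label{low}
Here we describe $U$ in the dimensions where \eqref{sc} fails.

\begin{prop}\label{osc}
If $5\leq n\leq9$, then $\Psi-\pi/2$ changes sign infinitely often, and $U$ has infinite Morse index.
\end{prop}

\begin{proof}
At $\psi=\pi/2$, the operator \eqref{L} is $T^2-2(n-2)T-c$. We factor it as $(T-\tau_+)(T-\tau_-)$, where $\tau_+>2(n-2)$. Since
\begin{equation}\label{neg}
\frac{a^4}{16}+2(n-2)\frac{a^2}4-c=\frac{n^2(n-4)^2}{16}-c<0,
\end{equation}
we also have $\tau_-<-a^2/4$. The characteristic roots are thus a positive number, a nonreal pair $-a/2\pm i\omega$, and a number $\la<-a$.

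We use a standard fact about smooth autonomous systems \cite[Chapter 13, \S4]{CL}. If a nonconstant orbit tends to a hyperbolic equilibrium, then their difference is a nonzero solution of the linearized system, built from roots with a common real part, plus an error of smaller exponential order. If the roots in question are $-a/2\pm i\omega$, then $\Psi-\pi/2$ changes sign infinitely often.

Otherwise, one of the functions $\psi=\Psi$ and $\psi=\pi-\Psi$ satisfies $\pi/2-\psi\sim Ce^{\la s}$ with $C>0$, together with its first three derivatives. For large $s$, we then have
\[
v>0,\qquad v'<0,\qquad w\sim\bigl(2(n-2)-\tau_+\bigr)v<0.
\]
Let $(s_1,\infty)$ be the maximal interval of this form on which $v>0$. There $0<\psi<\pi/2$, so $e^{as}w$ increases by \eqref{weq} and \eqref{M}. Being negative for large $s$, it is negative on the whole interval. Then $(e^{as}v')'=e^{as}(qv+2v^3-w)>0$, and $v'$ is negative on the whole interval for the same reason. Thus $v$ is positive and decreasing on $(s_1,\infty)$. This is impossible, as $v$ tends to zero at $s_1$, whether $s_1$ is finite or not.

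To estimate the index, we perturb the profile by $\phi\in C_c^\infty(\R)$. By Lemma \ref{ode} and \eqref{L}, the second variation of $E$ is a positive multiple of
\[
Q(\phi)=\int_\R e^{as}\bigl((T\phi)^2+A(\phi')^2+B\phi^2\bigr)\,ds,
\]
where $A\to2(n-2)$ and $B\to-c$ as $s\to\infty$. Take $\phi_\e=e^{-as/2}\zeta(\e s)$ for some nonzero $\zeta\in C_c^\infty(1,2)$. As $\e\to0$, the quantity $\e Q(\phi_\e)$ tends to $\int\zeta^2$ times the number in \eqref{neg}. The functions $\phi_\e$ with $\e=2^{-j}$ have disjoint supports, so $Q$ is negative definite on a space of infinite dimension.
\end{proof}

\section{Minimality}\label{high}
We turn to the dimensions where \eqref{sc} holds. The goal is Proposition \ref{min}, which derives \eqref{pb} from a first-order inequality for the profile. We begin by proving that inequality for $\Psi$, using a shooting argument of Wa\.zewski type.

\begin{lemma}\label{mono}
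If $n\geq10$, then $0<\Psi<\pi/2$ and $0<\Psi'<\sin2\Psi$ on $\R$.
\end{lemma}

\begin{proof}
For each solution $\psi_{1,\be}$, the ratio $z/S$ tends to $n-3$ as $s\to-\infty$, locally uniformly in $\be$. Let $(-\infty,s_1)$ be the maximal interval of this form on which
\begin{equation}\label{reg}
0<z<(n-2)S.
\end{equation}
There $0<\psi<\pi/2$, so the solution does not blow up at $s_1$. Also, $v>0$ because $(\d_s+a)v=z$. Using $\cos2\psi\geq-1$, we find that
\begin{align*}
(\d_s+n-6)(2S-v)&=2(1+\cos2\psi)v+2(n-6)S-z\\
&>(n-10)S\geq0.
\end{align*}
By \eqref{int}, it follows that
\begin{equation}\label{v2S}
0<v<2S
\end{equation}
for $s<s_1$, and also at $s_1$ if this point is finite. In view of the uniqueness of $\Psi$, it suffices to find some $\be$ with $s_1=\infty$.

If $s_1$ is finite, exactly one of the functions $z$ and $Y=(n-2)S-z$ vanishes there. At a zero of $z$, equation \eqref{zeq} gives
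\[
Tz=-4av^3-S(c+bv^2)<0.
\]
At a zero of $Y$, the same equation and the identity $TS=z\cos2\psi-4Sv^2$ give
\[
TY=4av^3-S\bigl(n+1+(n-2)\cos2\psi+(8n-18)v^2\bigr).
\]
This is negative too, since $4av^3<(8n-32)Sv^2$ by \eqref{v2S}. Both functions are positive before $s_1$, so the zero must be simple in either case. The values of $\be$ for which $z(s_1)=0$, and those for which $Y(s_1)=0$, thus form two disjoint open sets.

Neither set is empty. Indeed, for the solutions \eqref{lin} we have
\[
\frac zS\ \longrightarrow\ \frac{n-3\pm3(n-1)y}{1\pm y}\,,\qquad y=2e^{2s},
\]
as $\e\to0$, uniformly for $0<y\leq\frac12$. With the plus sign, the limit increases from $n-3$ to a value above $n-2$. With the minus sign, it decreases from $n-3$ to a negative value. Some $\be$ therefore lies in neither set.
\end{proof}

\begin{prop}\label{min}
Let $n\geq10$. Suppose that a regular solution satisfies $0<\psi<\pi/2$ and $0\leq v\leq2S$ on $(-\infty,s_0]$, and let $u$ be the corresponding map. Then \eqref{pb} holds in the ball $|x|\leq e^{s_0}$. If $\Omega$ is an open subset of this ball and $\tilde u\colon\Omega\to\Sn$ is any map with $\tilde u-u\in H^2_0(\Omega)$, then
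\begin{equation}\label{gap}
\int_\Omega|\Delta\tilde u|^2-\int_\Omega|\Delta u|^2\geq\Bigl(1-\frac{16c}{n^2(n-4)^2}\Bigr)\int_\Omega|\Delta(\tilde u-u)|^2.
\end{equation}
\end{prop}

\begin{proof}
We have $(\d_s+a)S=v\cos2\psi+aS\geq(n-6)S$, while $(\d_s+a)w\leq cS$ by \eqref{weq}. Hence $w\leq cS/(n-6)$. Substituting $z'=qv+2v^3-w$ and $v'=z-av$ in \eqref{lam}, and using $q\geq2(n-2)$ and $\cos^2\psi\geq S^2$, we get
\[
c-|x|^4\Lambda\geq cS^2+\bigl[bSz+z^2+2(z-av)^2\bigr]+(4n-10)v^2-\frac{4c}{n-6}\,Sv.
\]
As a function of $z$, the bracket has minimum value $\frac23a^2v^2+\frac23abSv-\frac1{12}b^2S^2$. For $n\geq10$, we have
\begin{align*}
c-\tfrac1{12}b^2&=\tfrac13(n-1)(8n-26)\geq18(n-1),\\
\tfrac23a^2+4n-10&\geq8n-26\geq6(n-1),\\
\tfrac{4c}{n-6}-\tfrac23ab&=(n-1)\Bigl(\tfrac{12(n-3)}{n-6}-\tfrac{4(n-4)}3\Bigr)\leq13(n-1).
\end{align*}
Since $Sv\geq0$ and $S>0$, we arrive at
\[
c-|x|^4\Lambda\geq(n-1)(18S^2-13Sv+6v^2)>0,
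\]
which is \eqref{pb}.

Now let $\xi=\tilde u-u$. Both maps have unit length, so $2u\cdot\xi=-|\xi|^2$. By \eqref{bm}, the left side of \eqref{gap} equals
\[
\int_\Omega|\Delta\xi|^2+2\int_\Omega\Lambda\,u\cdot\xi=\int_\Omega|\Delta\xi|^2-\int_\Omega\Lambda|\xi|^2.
\]
Thus \eqref{gap} follows from \eqref{pb} and Rellich's inequality \cite{Re},
\[
\int|\Delta\xi|^2\,dx\geq\frac{n^2(n-4)^2}{16}\int\frac{|\xi|^2}{|x|^4}\,dx,\qquad\xi\in H^2(\R^n).\qedhere
\]
\end{proof}

\section{The main theorems}\label{mt}
We can now put the pieces together, starting with the entire solutions.

\begin{theorem}\label{main}
Let $n\geq5$. There is a smooth function $\Psi\colon\R\to(0,\pi)$, with $\Psi(-\infty)=0$ and $\Psi(\infty)=\pi/2$, such that the nonconstant smooth equivariant biharmonic maps from $\R^n$ to $\Sn$ are exactly the maps
\[
\Bigl(\pm\frac x{|x|}\sin\Psi(\log\la|x|),\ \pm\cos\Psi(\log\la|x|)\Bigr),\qquad\la>0,
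\]
with independent signs. Every other nonconstant equivariant solution that is smooth near the origin extends to a ball of finite radius, in which it winds around the sphere infinitely many times. Moreover,
\begin{itemize}
\item[(a)] if $n\leq9$, then $\Psi$ crosses $\pi/2$ infinitely often, and the maps above have infinite Morse index;
\item[(b)] if $n\geq10$, then $\Psi$ is strictly increasing. Each of the maps above takes values in an open hemisphere and satisfies \eqref{pb}. In every bounded domain, it is the unique minimizer of $E$ among all $H^2$ maps into $\Sn$ with the same Dirichlet data.
\end{itemize}
\end{theorem}

\begin{proof}
An equivariant map that is smooth at the origin sends it to a pole. After a reflection, its profile is therefore some $\psi_{\al,\be}$ by Lemma \ref{loc}. Suppose that this solution is entire. If $\al=0$, it vanishes by Proposition \ref{comp}. If $\al\neq0$, a translation and a change of sign make $\al=1$, and the solution is then $\Psi$ by Propositions \ref{ex} and \ref{comp}. The solutions that are not entire are described by Lemma \ref{alt}.

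Part (a) is Proposition \ref{osc}. Part (b) follows from Lemma \ref{mono} and Proposition \ref{min}, since the constant in \eqref{gap} is positive by \eqref{sc}.
\end{proof}

The constant in \eqref{pb} cannot be improved, because $|x|^4\Lambda\to c$ at infinity by \eqref{lam}. Part (b) also shows that the graphs of the translates of $\Psi$ are disjoint and fill the strip $0<\psi<\pi/2$. Since the gradient of $U(\la x)$ at the origin is proportional to $\la$, smooth minimizers into an open hemisphere admit no interior gradient bound when $n\geq10$.

Our second theorem concerns biharmonic maps from the closed unit ball to $\Sn$ with the boundary conditions
\begin{equation}\label{bc}
u(x)=(x\sin\rho,\ \cos\rho),\qquad\d_ru(x)=0\qquad\text{for $|x|=1$}.
\end{equation}
Here $0\leq\rho\leq\pi$, and the value $\rho=\pi/2$ gives the Dirichlet data of the equator map.

\begin{theorem}\label{dir}
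Let $n\geq5$ and consider the problem \eqref{bm}, \eqref{bc}.
\begin{itemize}
\item[(a)] If $\rho\neq\pi/2$, then it has a smooth equivariant solution. For $n\geq10$, there is only one such solution, and it is the unique minimizer of $E$ among all $H^2$ maps into $\Sn$ that satisfy \eqref{bc}.
\item[(b)] If $\rho=\pi/2$, then it has infinitely many smooth equivariant solutions for $n\leq9$, and none for $n\geq10$.
\end{itemize}
\end{theorem}

\begin{proof}
We start with existence. A constant map will do when $\rho=0$, so we may assume by reflection that $0<\rho\leq\pi/2$. If $\psi_{1,\be}-\rho$ has a multiple zero, then translating that zero to $s=0$ produces a solution of \eqref{bm}, \eqref{bc}. Different values of $\be$ produce different solutions, because translations preserve $\be/\al^3$ by \eqref{tr}.

By uniqueness, the open sets of Proposition \ref{ex} cover $\R\setminus\{\be_*\}$, so $B_0=(-\infty,\be_*)$. For $\be\in B_0$, let $N(\be)$ be the number of zeros of $\psi_{1,\be}-\rho$ before $\psi_{1,\be}$ returns to zero. The time of return is continuous in $\be$ by transversality. Hence $N$ is finite and constant on any subinterval of $B_0$ where all the zeros are simple.

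By \eqref{lin}, we have $N(\be)=0$ for large negative $\be$. As $\be\uparrow\be_*$, on the other hand, $\liminf N(\be)$ is at least the number of sign changes of $\Psi-\rho$. If $\rho<\pi/2$, this number is positive, so a multiple zero occurs for some $\be$. If $\rho=\pi/2$ and $n\leq9$, it is infinite by Proposition \ref{osc}, so multiple zeros occur along a sequence $\be_j\uparrow\be_*$.

Now let $n\geq10$, and let $\psi$ be a nonzero regular solution with $v(s_0)=0$. By Lemma \ref{bd}, Proposition \ref{comp} allows us to compare $\psi$ on $(-\infty,s_0]$ with the entire solution that has the same $\al$. If $\al=0$, comparison with zero gives $v(s_0)\neq0$, a contradiction. We may thus assume that $\psi=\psi_{1,\be}$. If $\be\geq\be_*$, then $v(s_0)\geq\Psi'(s_0)>0$, which is again a contradiction. Hence $\be<\be_*$, and \eqref{sep} gives
\[
\psi<\Psi<\frac\pi2\,,\qquad v-2\psi<\Psi'-2\Psi<\sin2\Psi-2\Psi
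\]
on $(-\infty,s_0]$, where we have also used Lemma \ref{mono}.

The function $t\mapsto\sin2t-2t$ is decreasing and vanishes at zero. We conclude that $v<\sin2\psi=2S$, and also that $v<2\psi$. The last inequality shows that $e^{-2s}\psi$ is decreasing and that $\psi(s_0)>0$, so $0<\psi<\pi/2$ on $(-\infty,s_0]$. Then $w>0$ by \eqref{weq} and \eqref{M}. Since $(-T+q+2v^2)v=w$ and $v$ vanishes at both ends of the interval, the maximum principle yields $v\geq0$.

Thus $\psi(s_0)\in(0,\pi/2)$, and Proposition \ref{min} applies. Undoing the dilation and reflections, we see that every nonconstant smooth equivariant solution of \eqref{bm}, \eqref{bc} has $\cos\rho\neq0$ and is the unique minimizer for its boundary data. The same is clearly true of the two constant solutions. This proves the remaining assertions.
\end{proof}

\end{document}
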